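\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Jn}{Join}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Dual and polar defects of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a general contact locus of a complex cubic hypersurface meets the singular locus in a quadric whose corank equals the corank of the Hessian. This gives a trichotomy for cubics with positive dual defect, and a complete list of the possible triples of dimension, dual defect and polar defect. In particular, the dual defect of a cubic with nonzero Hessian satisfies a sharp logarithmic bound. We also show that two assertions in an earlier trichotomy of Furukawa fail in general, and we find the exact range in which each of them holds.
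\end{abstract}

\maketitle

\section{Introduction}

Let $X=(f=0)\subset\PN$ be an irreducible cubic hypersurface over $\CC$, and let $n$ be the dimension of its dual variety $X^*$. We compare two numbers. The first is the \emph{dual defect} $\delta=N-1-n$. The closure of a general fiber of the Gauss map is a $\delta$-plane, called a general \emph{contact locus}. The second is the \emph{polar defect} $\pi$, the corank of the Hessian matrix of $f$ at a general point of $\PN$. It is also the codimension of the \emph{polar image}, the closure of the image of the map given by the partial derivatives of $f$.

F.~L.~Zak \cite[IV, \S5]{Za} determined the cubics for which $X^*$ is smooth. Without this hypothesis, K.~Furukawa \cite[Theorem~1.1]{Fu} stated that a cubic with $\delta>0$ which is not a cone has one of the following properties.
\begin{enumerate}
\item[(F1)] $X$ is the secant variety of an irreducible component of $\Sing(X)$.
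\item[(F2)] $\delta=1$, and $X$ is the join of two smooth quadrics whose linear spans meet in a single point, lying on both quadrics.
\item[(F3)] $X\neq\Sec(\Sing(X))$, and one linear subvariety of $X$ of dimension $>\delta$ contains the singular points of $X$ on all general contact loci.
\end{enumerate}
We will see that this list is incomplete.

B.~Fu, Y.~Jeong and F.~L.~Zak \cite[Theorem~2.9]{FJZ} proved that $\pi>0$ if $\delta>0$, $X\ne\Sec(\Sing(X))$, and the reduced singular locus is smooth. They report, without giving the proof, that Zak removed the last hypothesis. Numerically, one has $\pi\le\delta$ \cite[Proposition~2.3]{FJZ}. By a theorem of B.~Segre, $f^\delta$ divides the Hessian determinant, so that $\delta\le(N+1)/3$ if $\pi=0$; see \cite[\S1]{GRS}. For cubics with $\pi>0$, we refer to R.~Gondim and F.~Russo \cite{GR}.

Our main result gives the exact relation between the two defects, with no hypothesis on the singularities.

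\begin{thm}\label{main}
Let $X\subset\PN$ be an irreducible cubic hypersurface with $\delta>0$ which is not a cone. Then the singular scheme of $X$ cuts out on a general contact locus a quadric of rank exactly
\[
\delta+1-\pi .
\]
Moreover, $X$ is of exactly one of the following types.
\begin{enumerate}
\item[(I)] $X=\Sec(S)$ for an irreducible component $S$ of $\Sing(X)$. Then $\delta>\pi$ and $2\dim S=N+\delta-3$.
\item[(II)] $X=\Jn(S_1,S_2)$ for distinct irreducible components $S_1,S_2$ of $\Sing(X)$. Then $\delta=\pi+1$ and $\dim S_1+\dim S_2=N+\delta-3$.
\item[(III)] $X\ne\Sec(\Sing(X))$. Then $\delta=\pi$, and the singular points on general contact loci sweep out the dual variety $Z$ of the polar image. Each general contact locus lies in a linear subvariety of $X$ of dimension $\dim Z+1>\delta$.
\end{enumerate}
The components in \textup{(I)} and \textup{(II)} are unique, and the singular scheme is generically reduced along them.
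\end{thm}

The case of rank one contains the statement announced by Zak, which we do not claim as new. The formula in all ranks allows us to decide which defects occur.

\begin{thm}\label{values}
Let $\delta\ge1$, $\pi\ge0$ and $n$ be integers, and put
\[
m=\delta-\pi,\qquad j=\lfloor m/2\rfloor,\qquad a=\lfloor n/2^{j+1}\rfloor .
\]
There is an irreducible cubic hypersurface in $\PP^{n+\delta+1}$, not a cone, with dual defect $\delta$ and polar defect $\pi$ if and only if $n\ge2$, $m\ge0$, $d$ divides $n$, and $\pi\le\mu$, where $d$ and $\mu$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
m \bmod 8 & d & \mu\\ \hline
0 & 2^{j} & \binom{a+1}{2}\\
1 & 2^{j} & \lfloor a^2/4\rfloor\\
2 & 2^{j} & \binom{a}{2}\\
3 & 2^{j+1} & \binom{a}{2}\\
4 & 2^{j+1} & \max\{\binom{a}{2},\,2a-2\}\\
5 & 2^{j+1} & \max\{\lfloor a^2/4\rfloor,\,2a-2\}\\
6,\ 7 & 2^{j+1} & \binom{a+1}{2}
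\end{array}
\]
In particular, a cubic with nonzero Hessian satisfies
\[
\delta\le 2\log_2 n+1,
\]
and equality occurs for $n=16^i$ with every $i\ge1$.
\end{thm}

Finally, we determine how much of (F2) and (F3) is true.

\begin{thm}\label{range}
Let $X$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] Type \textup{(II)} implies \textup{(F2)} if $n\le3$. For every $n\ge4$ there is a counterexample with $\delta=1$.
\item[(b)] Type \textup{(III)} implies \textup{(F3)} if $n\le9$. For every $n\ge10$ there is a counterexample with $\delta=1$.
\end{enumerate}
\end{thm}

Thus \cite[Theorem~1.1]{Fu} holds in $\PN$ exactly for $N\le5$. The weaker assertion that either $X=\Sec(\Sing(X))$ or (F3) holds is true exactly for $N\le11$. We do not obtain a list of equations for all cubics with $\delta>0$; see Remark~\ref{hopf}.

Our tool is a Clifford module attached to a contact locus. Clifford modules were introduced into the study of degenerate secant varieties by J.~M.~Landsberg \cite{La}. Here the quadratic form may be degenerate, and the main work is to understand its radical.

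The plan of the paper is the following. In \S\ref{s2} we identify the dimension of this radical with $\pi$ and prove Theorem~\ref{main}. In \S\ref{s3} we reduce Theorem~\ref{values} to a problem on matrices and solve it. In \S\ref{s4} we prove Theorem~\ref{range}.

\section{Contact loci, singular points, and Hessians}\label{s2}

Let $X\subset\PN=\PP(V)$ be an irreducible cubic hypersurface. A hat denotes an affine cone, and a dot denotes the derivative along an arc. Let $uvw$ be the symmetric trilinear form on $V$ with $v^3=6f(v)$, and regard $uv$ as an element of $V^*$. The singular scheme is defined by $v^2=0$; in particular $\Sec(\Sing(X))\subset X$. The Hessian at $v$ is the map $H_v\colon u\mapsto vu$. We set
\[
K_v=\ker H_v,\qquad W_v=\im H_v=K_v^\perp .
\]
The space $W_v$ carries the nondegenerate symmetric form $(vu,vu')_v=vuu'$.

\subsection{The quadric in a contact locus}

Let $Y\subset V^*$ be the cone over $X^*$. For a smooth point $\ell\in Y$, set $F=F_\ell=(T_\ell Y)^\perp$, which has dimension $\delta+1$. By reflexivity (see \cite{Te}), $F\subset\hat X$, and a smooth point of $\hat X$ has tangent space $\ker\ell$ if and only if it lies in $F$. Hence
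\[
xx'=q(x,x')\,\ell\qquad(x,x'\in F)
\]
for a symmetric bilinear form $q=q_\ell$. The singular scheme meets $F$ in the quadric $q(x):=q(x,x)=0$. We always take $\ell$ in the dense open cone $Y^\circ$ of smooth points where $q_\ell$ has its maximal rank $\rho\ge1$. Let $R=R_\ell$ be the radical of $q$.

Put $E=\ker\ell/F$, so that $\dim E=n$ and $E^*=T_\ell Y/\CC\ell$. For $x\in F$, the Hessian $H_x$ induces a symmetric map $A_x\colon E\to E^*$. If $(\ell,x)$ moves subject to $x\in F_\ell$, then $\ell(\dot x)=-\dot\ell(x)=0$. So the differential of $\ell\mapsto F_\ell$ defines a map
\[
B_x\colon E^*\to E,\qquad \dot\ell\mapsto 2\dot x .
\]
Both maps depend linearly on $x$. Differentiating $x^2=q(x)\ell$, we get $A_xB_x=q(x)$. Hence $B_x$ is symmetric and $B_xA_x=q(x)$, first when $q(x)\neq0$ and then for all $x$. Polarization gives
\begin{gather}
A_xB_w+A_wB_x=2q(x,w),\qquad B_xA_w+B_wA_x=2q(x,w),\label{cl}\\
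B_xA_wB_x=2q(x,w)B_x-q(x)B_w\label{bab}
\end{gather}
for $x,w\in F$. We also have
\begin{equation}\label{ker}
K_x=\{v\in F\mid q(x,v)=0\}\qquad\text{if } q(x)\ne0 .
\end{equation}
Indeed, $xv=0$ implies $\ell(v)=0$, and then $v\in F$ since $A_x$ is invertible. In particular $\dim K_x=\delta$ for general $x\in\hat X$.

\subsection{The radical of the quadric}

If $R\ne0$, let $\RR$ be the vector bundle $\{(\ell,r)\mid \ell\in Y^\circ,\ r\in R_\ell\}$, and let $\hat Z\subset V$ be the closure of its image. It is the cone over an irreducible variety $Z\subset\Sing(X)$. This subsection is devoted to the following result.

\begin{prop}\label{radical}
We have $\dim R=\pi$. If $\pi>0$, then $\hat Z$ is the closure of the union of the $K_v$ with $v\in V$ general; that is, $Z$ is the dual variety of the polar image.
\end{prop}

In the next two lemmas, $R\ne0$ and $(\ell,r)\in\RR$ is general. We set $k=\rk A_r$ and $T_r=T_r\hat Z$. By generic smoothness, $T_r$ consists of the vectors $\dot r$ for arcs in $\RR$ through $(\ell,r)$. Hence $T_r\subset\ker\ell$, and its image in $E$ is $\im B_r$. By \eqref{cl} we have $\rk B_r=k$. Since $A_rB_r=0$, it follows that
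\begin{equation}\label{2k}
2k\le n .
\end{equation}
Differentiating $r^2=0$, and $rp=0$ for $p$ moving in $K_r$, we obtain
\begin{equation}\label{TK}
T_r\subset K_r,\qquad \dot r p=-r\dot p\in W_r,\qquad T_rK_rK_r=0 .
\end{equation}

\begin{lem}\label{key1}
The space $K_r\cap\ker\ell$ is the preimage $L\subset\ker\ell$ of $\ker A_r$. Moreover $T_r\cap F=R$, and so $\dim\hat Z=\dim R+k$.
\end{lem}

\begin{proof}
For $y\in L$ we can write $ry=\lambda(y)\ell$. The first assertion says that $\lambda=0$. The spaces $L$ form a vector bundle near $(\ell,r)$, so we may differentiate this equation along any arc in $\RR$. Evaluating the result at $y$, and using $ry\dot y=\lambda(y)\ell(\dot y)=-\lambda(y)\dot\ell(y)$, we find
\begin{equation}\label{ryy}
\dot r\,yy=2\lambda(y)\dot\ell(y)\qquad(y\in L).
\end{equation}

The form $\lambda$ vanishes on $F+T_r$. Extend it to an element $\eta\in F^\perp=T_\ell Y$, choose an arc in $\RR$ with $\dot\ell=\eta$, and put $w=\dot r$. Since $\eta$ annihilates $\im B_r$ and $B_r$ is symmetric, we have $B_r\eta=0$. Thus $w\in F$, and \eqref{ryy} reads $wyy=2\lambda(y)^2$.

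Let $x\in F$ move along this arc. From $rx=0$ we get
\begin{equation}\label{rx}
q(w,x)\ell+r\dot x=0 .
\end{equation}
Hence $y=2\dot x$, which represents $B_x\eta$, lies in $L$, and
\[
\eta(B_x\eta)=\lambda(y)=-2q(w,x)\qquad\text{for all }x\in F.
\]
Using \eqref{bab}, we obtain
\[
8q(w,x)^2=wyy=\eta(B_xA_wB_x\eta)=-4q(w,x)^2+2q(x)q(w).
\]
Taking $x=w$ gives $q(w)=0$, and then $q(w,x)=0$ for all $x$. So $w\in R$. We can therefore apply \eqref{ryy} to the arc $(\ell,r+sw)$. This gives $wyy=0$ on $L$, and so $\lambda=0$.

Finally, \eqref{rx} holds for any arc with $w=\dot r\in F$. It gives $\dot x\in L$ and $q(w,x)=-\lambda(\dot x)=0$. Hence $T_r\cap F=R$.
\end{proof}

The first step of the next proof, the reduction to $n=2k$, is parallel to a step in the proof of \cite[Theorem~2.9]{FJZ}.

\begin{lem}\label{key2}
We have $K_r\not\subset\ker\ell$. Hence $\rk H_r=k$.
\end{lem}

\begin{proof}
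Suppose that $K_r\subset\ker\ell$, that is $\ell\in W_r$, on a dense open subset of $\RR$. By Lemma~\ref{key1}, $K_r=L$ and $\dim W_r=k+1$. The fiber $Y_r$ of this open subset over a general $r\in\hat Z$ has dimension $n+1-k$ and lies in $W_r$. By \eqref{2k}, we get $n=2k$, and $Y_r$ is dense in $W_r$. In particular $k\ge1$ and $\ker A_r=\im B_r$, so $K_r=F+T_r$. The spaces $F_{\ell'}\subset K_r$ with $\ell'\in Y_r$ sweep out a set of dimension $k+\delta+1=\dim K_r$. Hence $K_r\subset\hat X$, and $p\mapsto[p^2]$ is a dominant rational map $K_r\dashrightarrow\PP(W_r)$.

Consider the nonzero quartic $\Phi(p)=(p^2,p^2)_r$ on $K_r$. Let $r$ move in $\hat Z$ and $p$ in $K_r$. As $p$ stays in $\hat X$, \eqref{TK} gives
\[
d\Phi_p(\dot r)=4(p^2,\dot rp)_r=-4p^2\dot p=0 .
\]
Thus $\Phi(x+u)=(\ell,\ell)_r\,q(x)^2$ for $x\in F$ and $u\in T_r$. Since $F\cap T_r=R$, the value $q(x)$ depends only on $x+u$. Therefore $\Phi=\Psi^2$ for a quadratic form $\Psi$ on $K_r$.

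Now $g(p)=p^2/\Psi(p)$ takes values in the affine quadric $(\xi,\xi)_r=1$ of $W_r$. This quadric is irreducible because $k\ge1$, so $g$ is dominant. For a general point $\xi$ of it, $g^{-1}(\xi)$ and $g^{-1}(-\xi)$ are disjoint, non-empty and closed in $(\Psi\ne0)$. But their union is the irreducible set $F_\xi\cap(\Psi\ne0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radical}]
The rational map $v\mapsto K_v$ to the Grassmannian of $\pi$-dimensional subspaces extends over a general point $x\in\hat X$; say $x\in F_\ell$. Let $h$ be a section of the resulting subbundle near $x$. Then $vh(v)=0$ for all $v$, so $h(x)\in K_x$. Differentiate in a direction $e$ with $\ell(e)=1$, and evaluate at $x'\in K_x$. By \eqref{ker}, this gives $q(h(x),x')=0$. As also $q(h(x),x)=0$ and $F=K_x\oplus\CC x$, we get $h(x)\in R$. Hence $\pi\le\dim R$.

Assume $R\neq0$, and consider
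\[
I=\{(v,r)\in V\times\hat Z\mid \rk H_r=k,\ rv=0\}.
\]
By the two lemmas, $I$ is irreducible of dimension $N+1+\dim R$. Its image in $V$ contains a dense subset of $\hat X$, since $F\subset K_r$. It is not contained in $\hat X$, since $K_r$ is not tangent to $\hat X$ at the general point of $F$. So $I\to V$ is dominant. Its fiber over a general $v$ has dimension $\dim R$ and lies in $K_v$. Thus $\dim R=\pi$, and this fiber is dense in $K_v$. The last assertion follows because $K_v^\perp=W_v$ is the tangent space at $v^2$ to the cone over the polar image.
\end{proof}

The following consequence will be used twice.

\begin{lem}\label{rank2}
Assume $\pi>0$. Let $t\in V^*$ be a linear form which does not vanish on $\hat Z$. If $w\in V$ satisfies $wyy=0$ for all $y\in\ker t$, then $H_w=0$.
\end{lem}

\begin{proof}
We can write $wuv=t(u)l(v)+l(u)t(v)$ with $l\in V^*$. For general $(v,r)\in I$, the equation $wrr=0$ gives $l(r)=0$, and then $wrv=0$ gives $l(v)=0$. Since $I\to V$ is dominant, $l=0$.
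\end{proof}

\subsection{Secants and joins}

Let $z\in F\setminus R$ satisfy $q(z)=0$. Such points exist exactly when $\rho\ge2$. Choose $z'\in F$ with $q(z')=0$ and $q(z,z')\ne0$. By \eqref{cl},
\begin{equation}\label{split}
\ker A_z=\im B_z,\qquad E=\ker A_z\oplus\ker A_{z'} .
\end{equation}
We write $n_z=\dim\ker A_z$.

\begin{lem}\label{smooth}
The singular scheme of $X$ is smooth at $[z]$, of dimension $\delta-1+n_z$. If $X$ is not a cone and $\ell$ is general, then $0<n_z<n$.
\end{lem}

\begin{proof}
The tangent space of the scheme $(v^2=0)$ at $z$ is $K_z$. It lies in $\ker(zz')=\ker\ell$, meets $F$ in the hyperplane $q(z,\cdot)=0$, and maps into $\ker A_z$. So $\dim K_z\le\delta+n_z$.

The family of quadrics $(q_\ell=0)$ is smooth over $Y^\circ$ at $(\ell,z)$, and it maps into this scheme. The image of the differential contains the above hyperplane and surjects onto $\im B_z$. So the differential has rank at least $\delta+n_z$, which proves the first assertion.

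If $n_z=0$, then the component of $\Sing(X)$ through $[z]$ is a component of the quadric, and so lies in the hyperplane $\ell=0$. If $X$ is not a cone, then $X^*$ is nondegenerate, and a general $\ell$ vanishes on no component of $\Sing(X)$. Hence $n_z>0$, and likewise $n-n_z=n_{z'}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{radical} gives $\rho=\delta+1-\pi$.

If $\rho\ge2$, a general point of $F$ is a sum of two zeros of $q$. Hence $X=\Sec(\Sing(X))$, which means that $X=\Jn(S_1,S_2)$ for components $S_1,S_2$ of $\Sing(X)$, possibly equal.

Conversely, let $X$ be such a join. Write a general point $x\in\hat X$ as $z+z'$ with $z\in\hat S_1$ and $z'\in\hat S_2$. Then $x(z-z')=0$, so $z,z'\in F$ by \eqref{ker}. We have $q(z)=q(z')=0$ and $q(z,z')\ne0$, so $\rho\ge2$. The set $(q=0)\setminus R$ is connected if $\rho\ge3$. If $\rho=2$, it has two connected components, containing $z$ and $z'$ respectively. By Lemma~\ref{smooth}, $S_1$ and $S_2$ are the only components of $\Sing(X)$ meeting this set. So they are unique, and they coincide if $\rho\ge3$. The same lemma gives generic reducedness and, with \eqref{split},
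\[
\dim S_1+\dim S_2=2\delta-2+n=N+\delta-3 .
\]

It remains to treat $\rho=1$, that is, $\delta=\pi$. The singular points in $F$ are then the points of $R$, and they sweep out $\hat Z$. By \eqref{TK}, $f$ vanishes on $F+T_r$. By Lemma~\ref{key1}, $\PP(F+T_r)$ has dimension $\delta+k=\dim Z+1$. Finally $k=\rk H_r>0$, as $X$ is not a cone.
\end{proof}

\section{Possible values of the defects}\label{s3}

We first translate Theorem~\ref{values} into linear algebra. For nondegenerate $q$, the cubics used below are those of B.~de~Wit and A.~Van~Proeyen \cite{WP}.

\begin{prop}\label{matrices}
Let $\delta\ge1$, $0\le\pi\le\delta$ and $m=\delta-\pi$. A cubic as in Theorem~\ref{values} exists if and only if there are pairwise anticommuting symmetric $n\times n$ matrices $P_1,\dots,P_\delta$ such that $1,P_1,\dots,P_\delta$ are linearly independent and
\[
P_i^2=1\quad(i\le m),\qquad P_i^2=0\quad(i>m).
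\]
\end{prop}

\begin{proof}
Let $X$ be given and let $\ell$ be general. The map $x\mapsto A_x$ is injective. Indeed, $A_x\ne0$ for $x\notin R$ by Lemma~\ref{smooth}, and for $0\neq x\in R$ by Lemma~\ref{rank2} with $t=\ell$. Since $q$ has rank $m+1$, there is an orthogonal basis $e_0,\dots,e_\delta$ of $F$ in which
\begin{equation}\label{q}
q(x)=x_0^2-x_1^2-\dots-x_m^2 .
\end{equation}
Choose a basis of $E$ in which $A_{e_0}=1$. By \eqref{cl}, $B_{e_i}=-A_{e_i}$ for $i\ge1$, and the matrices $P_i=A_{e_i}$ satisfy the required relations.

Conversely, given the $P_i$, define $q$ by \eqref{q}, and put $A_x=x_0+\sum x_iP_i$ and $B_x=x_0-\sum x_iP_i$. Then \eqref{cl} and \eqref{bab} hold. Consider
\[
f=t\,q(x)+y^{T}A_xy,\qquad (t,x,y)\in\CC\oplus\CC^{\delta+1}\oplus\CC^n .
\]
By linear independence, $q(x)$ and $y^TA_xy$ have no common factor, and the partial derivatives of $f$ are linearly independent. So $X=(f=0)$ is irreducible and is not a cone.

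The points of $\hat X$ with $q(x)\ne0$ are given by $y=B_x\eta$ and $t=-\eta^TB_x\eta$, where $\eta\in\CC^n$. By \eqref{bab}, the differential of $f$ at such a point is
\[
(t',x',y')\longmapsto q(x)\,\bigl(t'-\eta^TB_{x'}\eta+2\eta^Ty'\bigr).
\]
Hence $\dim X^*=n$. The contact loci are obtained by fixing $\eta$, and their quadrics have rank $m+1$. By Theorem~\ref{main}, the polar defect is $\delta-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The conditions $m\ge0$ and $n\ge2$ are necessary by Theorem~\ref{main} and Proposition~\ref{matrices}. Given $P_1,\dots,P_m$, let $\mathfrak p$ be the space of symmetric matrices anticommuting with them. To choose $P_{m+1},\dots,P_\delta$ is to choose a basis of a $\pi$-dimensional subspace $\mathfrak n\subset\mathfrak p$ all of whose elements have square zero. Taking anticommutators shows that $1,P_1,\dots,P_\delta$ are then independent, unless $m=1$ and $P_1=\pm1$. We show that $P_1,\dots,P_m$ exist exactly when $d\mid n$, and that the largest possible value of $\dim\mathfrak n$ is $\mu$.

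\smallskip
\emph{Step 1.} We use the classical reduction of Hurwitz and Radon \cite{Hu,Ra}. Let $U$ carry a nondegenerate form, symmetric or skew according to a sign $\varepsilon$. Consider operators whose adjoint is $P^\dagger=\theta P$, for a sign $\theta$. Two anticommuting involutions of this kind generate a $2\times2$ matrix algebra. So $U=\CC^2\otimes U'$, and the involutions are $\sigma\otimes1$ and $\sigma'\otimes1$. Up to a scalar, there is one form on $\CC^2$ for which $\sigma,\sigma'$ have adjoint sign $\theta$, and this form has sign $\theta$. The form on $U$ is its tensor product with a form of sign $\varepsilon\theta$ on $U'$. The operators of sign $\theta$ anticommuting with both involutions are $\sqrt{-1}\,\sigma\sigma'\otimes J$ with $J^\dagger=-\theta J$.

Removing two involutions therefore halves the dimension and changes $(\varepsilon,\theta)$ along the cycle
\[
(+,+)\to(+,-)\to(-,+)\to(-,-)\to(+,+).
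\]
This process is reversible and preserves the relations among the other operators. After $j$ steps we have $\dim U=n/2^j$. If $m$ is odd, one involution is left. Its eigenspaces $U_\pm$ are orthogonal if $\theta=+$, and isotropic if $\theta=-$. For $m\equiv0,1,\dots,7$, the space $\mathfrak p$ becomes, respectively,
\begin{gather*}
S^2U,\quad U_+\otimes U_-,\quad \Lambda^2U,\quad \Lambda^2U_+\oplus\Lambda^2U_-\qquad(\varepsilon=+),\\
\Lambda^2U,\quad U_+\otimes U_-,\quad S^2U,\quad S^2U_+\oplus S^2U_-\qquad(\varepsilon=-).
\end{gather*}
The only restriction on $\dim U$ is that it be even for $m\equiv3,\dots,7$. This is the condition $d\mid n$. Note that $a=\lfloor\dim U/2\rfloor$.

\smallskip
\emph{Step 2.} Choose a basis $(e_\alpha)$ of $U$, with an involution $\alpha\mapsto\bar\alpha$ of the indices, such that $e_\alpha$ pairs nontrivially only with $e_{\bar\alpha}$. For even $m$ we allow at most one index with $\alpha=\bar\alpha$. For odd $m$ we take the basis in $U_+\cup U_-$ and allow at most one such index in each eigenspace. The connected torus of diagonal isometries acts on $\mathfrak p$. The elements of weight zero are diagonalizable, and each other weight space is spanned by one monomial $e_\alpha e_\beta$.

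The square-zero subspaces of a given dimension form a closed invariant subset of a Grassmannian. By Borel's fixed point theorem, we may assume that $\mathfrak n$ is spanned by monomials of nonzero weight.

Suppose that $e_\alpha e_\beta$ and $e_{\bar\alpha}e_\gamma$ are among them, not necessarily distinct. Their anticommutator is self-adjoint, so it lies in $S^2U$ if $\varepsilon=+$ and in $\Lambda^2U$ if $\varepsilon=-$. It is a nonzero multiple of $e_\beta e_\gamma$, plus a multiple of the different monomial $e_\alpha e_{\bar\alpha}$ in the case $\gamma=\bar\beta\neq\bar\alpha$. As it vanishes, we must have $\varepsilon=-$ and $\beta=\gamma$.

Define
\[
\varphi(b)=\tbinom{b+1}2\ \ (m\equiv0,6,7),\quad
\varphi(b)=\lfloor b^2/4\rfloor\ \ (m\equiv1,5),\quad
\varphi(b)=\tbinom b2\ \ (m\equiv2,3,4).
\]
Then $\mathfrak p$ contains at most $\varphi(b)$ monomials in any $b$ of the basis vectors. If $\varepsilon=+$, the vectors occurring in $\mathfrak n$ span an isotropic subspace, and so $\dim\mathfrak n\le\varphi(a)=\mu$.

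Let $\varepsilon=-$, and let $s$ be the number of pairs $\{\alpha,\bar\alpha\}$ both of whose members occur. Each such pair occurs in exactly two monomials $e_\alpha e_\beta$ and $e_{\bar\alpha}e_\beta$, and then $\bar\beta$ does not occur. Hence $s\le a-1$ and $\dim\mathfrak n\le\varphi(a-s)+2s$. This bound is convex in $s$, so
\[
\dim\mathfrak n\le\max\{\varphi(a),\ \varphi(1)+2a-2\}=\mu .
\]
For $m\equiv6,7$ we used $2a-1\le\binom{a+1}2$.

\smallskip
\emph{Step 3.} For $m\not\equiv1,5$, the value $\varphi(a)$ is attained by $S^2L$ or $\Lambda^2L$, with $L$ isotropic of dimension $a$; take $L=U_+$ if $m\equiv3,7$. For $m\equiv1,5$, it is attained by $L_+\otimes L_-$, with $L_\pm\subset U_\pm$ isotropic of dimensions $\lfloor a/2\rfloor$ and $\lceil a/2\rceil$. When $m=1$ we can take both $U_\pm\ne0$, since $n\ge2$. The value $2a-2$ is attained by $e\wedge e^\perp$ for $m\equiv4$, and by $e\otimes U_-$ with $e\in U_+$ and $\dim U_+=2$ for $m\equiv5$. Subspaces give all smaller values of $\pi$.

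For $\pi=0$ we get $\delta\le2j+1\le2\log_2n+1$, and the pair $(n,\delta)=(16^i,8i+1)$ occurs.
\end{proof}

\section{Joins of quadrics and linear spans of singular points}\label{s4}

\subsection{Cubics of type (II)}

We begin with the counterexamples.

\begin{ex}\label{exjoin}
Let $N\ge6$, let $(x_{ij})_{0\le i,j\le2}$ be a symmetric matrix of variables, and put
\[
f=\det(x_{ij})+x_{00}(w_1^2+\dots+w_{N-5}^2).
\]
Separating the cases $x_{00}\ne0$ and $x_{00}=0$, one finds that $\Sing(X)$ has two components. They are the Veronese surface $S_1=(w=0,\ \rk(x_{ij})=1)$ and the quadric
\[
S_2=\Bigl(x_{00}=x_{01}=x_{02}=x_{11}x_{22}-x_{12}^2+\sum w_i^2=0\Bigr)
\]
of dimension $N-4$. Hence $X$ is irreducible, and it is not a cone because $S_1$ is not. On $x_{00}=1$ we have
\[
f=(x_{11}-x_{01}^2)(x_{22}-x_{02}^2)-(x_{12}-x_{01}x_{02})^2+\sum w_i^2,
\]
which shows that $X=\Jn(S_1,S_2)$. So $X$ is of type (II), with $\delta=1$ by the dimension formula.

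The two quadrics in (F2) have dimensions adding up to $N-2$, and they lie in the singular locus of their join, as the equation in \cite[Example~2.20]{Fu} shows. By the uniqueness in Theorem~\ref{main}, they would have to be $S_1$ and $S_2$. Thus $X$ has none of the properties (F1), (F2), (F3).
\end{ex}

\begin{rem}
The arguments for (F2) and (F3) in \cite{Fu} both use \cite[Proposition~2.15]{Fu}, which fails in this example. For general $z\in S_1$, the tangent hyperplanes along the cone over $S_2$ with vertex $z$ cut $S_1$ in moving pairs of conics through $z$. That proposition would then place $S_1$ inside this cone, which spans only a $\PP^{N-2}$.
\end{rem}

\begin{rem}\label{hopf}
More generally, let $q$ be a nondegenerate quadratic form and $Q$ a quadratic map with $q(Q(y))\equiv0$. Whenever the cubic $t\,q(x)-2q(x,Q(y))$ is irreducible, it is the secant variety of its singular locus, by the same computation. So an explicit list of the cubics of types (I) and (II) would have to account for all composition formulas for sums of squares.
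\end{rem}

\begin{proof}[Proof of Theorem~\ref{range}\,\textup{(a)}]
By Example~\ref{exjoin}, it remains to treat type (II) with $n\le3$. Suppose $R\ne0$. By \eqref{bab}, the form $A_r$ vanishes on both summands of $E$ in \eqref{split}. So $k$ is even and positive, contrary to \eqref{2k}. Hence $\pi=0$ and $\delta=1$. By Lemma~\ref{smooth}, we may assume that $S_1$ is a curve and $\dim S_2=N-3$.

For general $z\in\hat S_2$ we have $\dim W_z=3$. Both $z\hat S_1$ and $z\hat S_2$ lie in the two-dimensional isotropic cone of $W_z$. The first is dense in it, since $K_z\cap K_{z_1}=0$ for general $z_1\in\hat S_1$ by \eqref{split}. If the second were dense, we could write $\ell=zz_1=zz'$ with $z'\in\hat S_2$. Then $z+z'\in F_\ell$, so $z'\in F_\ell$ would be proportional to $z_1$, contrary to $S_1\ne S_2$. Hence $z\hat S_2$ spans at most a line.

Let $L$ be the span of $\hat S_2$. By the symmetry of the product, this line does not depend on $z$. So $x^2=q_2(x)t$ on $L$, for a quadratic form $q_2$ and some $t\in V^*$. As $X$ is not a cone, $S_2$ is neither linear nor a cone. Hence $t\ne0$, and $S_2$ is the smooth quadric $(q_2=0)\subset\PP(L)$. Since $\PP(L)=\Sec(S_2)\subset X$, the form $t$ vanishes on $L$.

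Take coordinates $(t,y)$ on a complement of $L$. After translating $x\in L$ by a linear function of $(t,y)$, we have
\[
2f=t\,q_2(x)-2y^2q_2(x_0,x)+C(t,y)
\]
for some $x_0\in L$ and a binary cubic $C$. On $t=1$ this equals
\[
q_2(x-y^2x_0)+C(1,y)-q_2(x_0)y^4 .
\]
The curve $S_1\subset\Sing(X)$ is not contained in $(t=0)$, which forces $C=0$ and $q_2(x_0)=0$. Also $x_0\neq0$, as $X$ is not a cone. So $S_1$ is the conic $x=y^2x_0$, and its plane meets $\PP(L)$ only at $[x_0]\in S_1\cap S_2$. This is (F2).
\end{proof}

\subsection{The linear span of $Z$}

The positive part of Theorem~\ref{range}\,(b) comes from a statement on all cubics with vanishing Hessian.

\begin{prop}\label{span}
Let $X$ be an irreducible cubic hypersurface with $\pi>0$. If the linear span $\lin Z$ is not contained in $X$, then $n\ge10$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $\pi=1$.} Since $Z$ is not linear, $k\ge1$. Assume $\pi\ge2$, so that $\dim Z\ge2$, and let $H$ be a general hyperplane. The Gauss map of $X\cap H$ is that of $X$ followed by the projection from $[H]$, which is finite on $X^*$. So $n$ is unchanged. The new contact loci are the $F\cap H$, and the new radicals are the $R\cap H$. By Bertini's theorem for $\PP(\RR)\to Z$, these radicals sweep out $Z\cap H$. This variety spans $\lin Z\cap H$, which is not contained in $X$. By induction we may assume $\pi=1$.

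By \eqref{2k}, it suffices to derive a contradiction from $k\le4$. The hypothesis means that $rr'r''\ne0$ for general $r,r',r''\in\hat Z$.

For general $r\in\hat Z$ and general $v\in K_r$ we have $K_v=\CC r$. Hence $vK_r$ has dimension $N-k$, and it equals $T_r^\perp$ by \eqref{TK}. Therefore
\begin{equation}\label{vertex}
f \text{ induces a cubic with nonzero Hessian on } K_r/T_r .
\end{equation}

\emph{Step 2: $k=4$.} Fix a general $r$, and let $\Gamma\subset\PP(W_r)$ be the closure of the set of points $[rr']$ with $r'\in\hat Z$. It lies in the isotropic quadric. It is not linear, because $(rr',rr'')_r\neq0$ in general.

Suppose that $\Gamma$ is a curve. The irreducible variety $\{(v,\xi)\in V\times\Gamma\mid\xi(v)=0\}$ has degree $\deg\Gamma$ over $V$. It has the rational section $v\mapsto[rK_v]$, so $\deg\Gamma=1$, which is impossible. Hence $k=4$, and $\Gamma$ is the whole quadric surface.

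\emph{Step 3: a decomposition of $V$.} Take general $r,r'\in\hat Z$, and put $t=rr'$. Write $K,T$ and $K',T'$ for the spaces attached to $r$ and $r'$; here $\dim T=\dim T'=5$. By Step~2, $rT'$ is the three-dimensional space $t^\perp\subset W_r$, and symmetrically for $r'T$. It follows that
\[
\ker t=K+T'=K'+T,\qquad K=T+D,\qquad K'=T'+D,
\]
where $D=K\cap K'$. The space $D_0=T\cap K'$ has dimension $2$. For $w\in D_0$, \eqref{TK} gives $wDD=0$ and $wT'K'=0$. So $wK'K'=0$, and $w\in T'$ by \eqref{vertex}. Thus $D_0=T\cap T'$, and by symmetry $D_0=T'\cap K$.

Choose complements
\[
T=\CC r\oplus D_0\oplus U,\qquad T'=\CC r'\oplus D_0\oplus U',\qquad D=D_0\oplus D_1,
\]
and a vector $e$ with $t(e)=1$. With $G=\CC r\oplus\CC r'\oplus D_0$, we have
\[
V=G\oplus D_1\oplus(U\oplus U')\oplus\CC e .
\]
The quadratic forms $r'yy$ on $U$ and $ryy$ on $U'$ are nondegenerate of rank $2$, since they are the forms on $t^\perp/\CC t$ in $W_{r'}$ and $W_r$. By \eqref{TK}, $D_0D$ annihilates $K+K'$. Hence $G(G+D)\subset\CC t$, and we can write $g^2=q_0(g)t$ on $G$.

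\emph{Step 4: $q_0$ is degenerate on $D_0$.} Give the four summands of $V$ the weights $4,2,1,-2$. As $G(G+D)\subset\CC t$, no term of $f$ has weight greater than $6$. The part of weight $6$ is
\[
f_0(g+p+y+\tau e)=\tfrac12\tau q_0(g)+f(p)+\tfrac12gyy .
\]
It is a limit of cubics equivalent to $f$, so its Hessian determinant vanishes identically.

At the point $r+r'+p+e$, the Hessian of $f_0$ is block diagonal. The block of $U\oplus U'$ is invertible. So is the block of $D_1\simeq K/T$ for general $p$, by \eqref{vertex}. The block of $G\oplus\CC e$ has determinant $-q_0(r+r')\det q_0=-2\det q_0$. Thus $q_0$ is degenerate. Since $r,r'$ span a hyperbolic plane orthogonal to $D_0$, the form $q_0|_{D_0}$ is degenerate.

\emph{Step 5: conclusion.} For $u\in T$, take an arc $r(s)=r+su+s^2u_2+\cdots$ in $\hat Z$. From $r(s)^2=0$ we get $u^2=-2ru_2$. The coefficient of $s^4$ in $r\,r(s)^2$ gives $ru_2u_2=0$. Hence $(u^2,u^2)_r=0$. Put $u=y+w$ with $y\in U$ and $w\in D_0$. The terms of degree two in $w$ give
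\[
2(yw,yw)_r=-q_0(w)\,r'yy .
\]
Since $ywr'=0$, we have $yw\equiv r\,M_wy \pmod{\CC t}$ for a linear map $M_w\colon U\to U'$. This map represents the pairing $wyy'$ between $U$ and $U'$. The last formula and its counterpart for $r'$ say that
\[
M_w^\dagger M_w=-\tfrac12q_0(w),\qquad M_wM_w^\dagger=-\tfrac12q_0(w).
\]
In isotropic bases, the $2\times2$ matrices $M$ with $M^\dagger M$ and $MM^\dagger$ scalar are the diagonal and the antidiagonal ones. On each of these two planes, the scalar is a nondegenerate quadratic form. By Step~4, the linear map $w\mapsto M_w$ is therefore not injective.

Take $0\neq w\in D_0$ with $M_w=0$. We have $wKK=wK'K'=wUU'=0$ and $wr=wr'=0$. So $wyy=0$ for all $y\in K+K'=\ker t$. As $t$ does not vanish on $\hat Z$, Lemma~\ref{rank2} gives $H_w=0$. Then $\hat Z=\CC w$, a contradiction.
\end{proof}

The next example shows that the bound is sharp.

\begin{ex}\label{exspan}
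For $N\ge12$, consider the cubic in $N+1$ variables
\[
f=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}
+\sum_{i=0}^3y_i(u_0x_{i+1}-u_1x_i)+s_0u_0^2+s_1u_1^2+\sum_{i=1}^{N-12}w_i^3 .
\]
It is irreducible, being linear in $s_0$ with coprime coefficients. Denote the determinant by $g(x)$ and the second term by $y^T\Phi_ux$.

We compute the kernel of the Hessian at any point where all $u_i$ and $w_i$ are nonzero. Denote the components of a kernel vector by primes. The rows of $s$ and $w$ give $u'=w'=0$. The rows of $y$ give $x'=c\,\nu$, where $c\in\CC$ and
\[
\nu=(u_0^4,\ u_0^3u_1,\ u_0^2u_1^2,\ u_0u_1^3,\ u_1^4).
\]
The rows of $x$ give $\Phi_u^Ty'=-c\,\mathrm{Hess}(g)(x)\,\nu$. The map $\Phi_u^T$ is injective with image $\nu^\perp$, and $\nu^T\mathrm{Hess}(g)(x)\,\nu=0$ because $g$ is singular at $\nu$. So there is a unique solution $y'$. The rows of $u$ then determine $s'$.

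The kernel is thus one-dimensional at general points of both $V$ and $\hat X$. Hence $\pi=1$, and $\delta=1$ by \eqref{ker}. Since the kernel moves, $X$ is not a cone. So $X$ is of type (III), with $n=N-2$.

The span of $\hat Z$ lies in $(u=w=0)$, where $f=g(x)$. It surjects onto the $x$-space, because the vectors $\nu$ span that space. Therefore $\lin Z\not\subset X$, and (F3) fails.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{range}\,\textup{(b)}]
Let $X$ be of type (III) with $n\le9$. Proposition~\ref{span} gives $\lin Z\subset X$, and Theorem~\ref{main} gives $\dim Z\ge\delta$. The variety $Z$ is not linear, since otherwise the polar image would be a proper linear subspace and $X$ would be a cone. Hence $\dim\lin Z>\delta$, and (F3) holds. Example~\ref{exspan} covers every $n\ge10$.
\end{proof}

\begin{thebibliography}{GRS}

\bibitem[FJZ]{FJZ}
B.~Fu, Y.~Jeong, and F.~L.~Zak, A characterization of secant varieties of Severi varieties among cubic hypersurfaces. arXiv:2002.05566.

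\bibitem[Fu]{Fu}
K.~Furukawa, Cubic hypersurfaces with positive dual defects. arXiv:1806.03429.

\bibitem[GR]{GR}
R.~Gondim and F.~Russo, On cubic hypersurfaces with vanishing hessian. J. Pure Appl. Algebra \textbf{219} (2015) 779--806.

\bibitem[GRS]{GRS}
R.~Gondim, F.~Russo, and G.~Staglian\`o, Hypersurfaces with vanishing hessian via Dual Cayley Trick. J. Pure Appl. Algebra \textbf{224} (2020) 1215--1240.

\bibitem[Hu]{Hu}
A.~Hurwitz, \"Uber die Komposition der quadratischen Formen. Math. Ann. \textbf{88} (1923) 1--25.

\bibitem[La]{La}
J.~M.~Landsberg, On degenerate secant and tangential varieties and local differential geometry. Duke Math. J. \textbf{85} (1996) 605--634.

\bibitem[Ra]{Ra}
J.~Radon, Lineare Scharen orthogonaler Matrizen. Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922) 1--14.

\bibitem[Te]{Te}
E.~Tevelev, Projectively dual varieties. arXiv:math/0112028.

\bibitem[WP]{WP}
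B.~de~Wit and A.~Van~Proeyen, Special geometry, cubic polynomials and homogeneous quaternionic spaces. Comm. Math. Phys. \textbf{149} (1992) 307--333.

\bibitem[Za]{Za}
F.~L.~Zak, Tangents and secants of algebraic varieties. Transl. Math. Monographs \textbf{127}, Amer. Math. Soc., Providence, 1993.

\end{thebibliography}
\end{document}
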